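\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\quot{/\!\!/}
\def\mal{\! \cdot \!}
\def\rq#1{\widehat{#1}}
\def\ol#1{\overline{#1}}
\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\WW{{\mathcal W}}
\def\SL{{\rm SL}}
\def\conv{{\rm conv}}
\def\diag{{\rm diag}}

\begin{document}

\title[A sharp Hilbert-Mumford Criterion]
      {A sharp Hilbert-Mumford Criterion\\ for $(T,k)$-maximal subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14L24, 14L30}

\begin{abstract}
Let a connected reductive group $G$ of semisimple rank $r$ act on a
normal variety. Let $U$ be maximal among the open subsets having a
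good quotient by a maximal torus in which any $k$ points share an
affine neighbourhood. We show that the intersection of all translates
of $U$ is open and, in characteristic zero, has a good quotient by $G$.
For $k \ge l+r$, this quotient exists in every characteristic and is a
variety in which any $l$ points share an affine neighbourhood. We
describe the best possible bound for $k$ in terms of the Weyl group and
compute it for all simple groups.
\end{abstract}

\maketitle

\section{Statement of the results}

Let $G$ be a connected reductive group over an algebraically closed
field $\KK$. Fix a maximal torus $T \subset G$ with normalizer $N$,
and let $X$ be a normal $G$-variety. A Hilbert-Mumford Criterion starts
with an open subset $U \subset X$ having a good quotient by $T$ and
concerns the set
$$ W(U) \; := \; \bigcap_{g \in G} g \mal U. $$
One wants to know whether $W(U)$ is open, whether it has a good
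quotient by $G$, and what kind of space this quotient is. The last
question arises because $U \quot T$ is always a variety, whereas a
quotient by $G$ may be just an algebraic space, see e.g.~\cite{Ko}.

An {\em $A_k$-variety\/} is a variety in which any $k$ points have a
common affine neighbourhood, and $A_\infty$ means $A_k$ for all $k$.
A normal variety is $A_\infty$ if and only if it is
quasiprojective~\cite[Cor.~2]{Be}. Following~\cite{Sw}, we call $U$
{\em $(T,k)$-maximal\/} if $U \quot T$ is an $A_k$-variety and $U$ is
not $T$-saturated in a strictly larger open subset with this property.
For $k=1$, one speaks of {\em $T$-maximal\/} subsets.

Openness of $W(U)$ and existence of $W(U) \quot G$ were obtained by
A.~Bia\l ynicki-Birula and J.~\'Swi\c{e}cicka for $T$-maximal subsets
of $\PP^n$, see~\cite[Thm.~C]{BBSw2}, and by J.~Hausen for
$(T,2)$-maximal subsets of $\QQ$-factorial complex varieties,
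see~\cite[Thm.~1.1]{Ha2}. For semisimple $G$ and $N$-invariant $U$,
the case $k=\infty$ is treated in~\cite[Thm.~5.2]{Ha3}, where the
quotient is shown to be quasiprojective. Recently, X.~Zhang settled the
case of $N$-invariant $T$-maximal subsets in characteristic zero, even
for algebraic spaces $X$, see~\cite[Thm.~1.2]{Zh}; this had been
conjectured in~\cite[Conj.~12.1]{BB}. The theorems of~\cite{Ha2}
and~\cite{Zh} provide $W(U) \quot G$ as an algebraic space.

We treat all $k$, assuming neither $\QQ$-factoriality nor
$N$-invariance, and we find exactly how much of the $A_k$-property
passes to $W(U) \quot G$. The answer involves the action of the Weyl
group $\WW := N/T$ on the rational vector space $\Lambda$ spanned by
the coroots. The dimension $r$ of $\Lambda$ is the semisimple rank
of~$G$. We say that a tuple $S = (S_1, \ldots, S_l)$ of nonempty
subsets of $\WW$ {\em balances\/}
$(\lambda_1, \ldots, \lambda_l) \in \Lambda^l$ if
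$$ 0 \; \in \; \conv(S_1 \lambda_1) + \ldots + \conv(S_l \lambda_l). $$
Let $m(G,l)$ be the least $m$ such that every element of $\Lambda^l$ is
balanced by some $S$ with $|S_1| + \ldots + |S_l| \le m$.

\begin{theorem}\label{main}
Let $X$ be a normal $G$-variety, let $1 \le k \le \infty$, and let
$U \subset X$ be a $(T,k)$-maximal subset.
\begin{enumerate}
\item The set $W(U)$ is open in $X$ and $T$-saturated in
  $\bigcap_{n \in N} n \mal U$.
\item If $\KK$ has characteristic zero, then there is a good quotient
  $W(U) \to W(U) \quot G$.
\item Let $l \ge 1$ and $k \ge m(G,l)$; for example, $k \ge l+r$.
  Then, in any characteristic, there is a good quotient
  $W(U) \to W(U) \quot G$, and $W(U) \quot G$ is an $A_l$-variety.
  For $k = \infty$, it is quasiprojective.
\end{enumerate}
\end{theorem}

In~(i), the intersection cannot be replaced with $U$. In this respect,
the last assertion of~\cite[Thm.~1.1]{Ha2} needs a correction, see
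Remark~\ref{notsat}. We leave open whether~(ii) holds in positive
characteristic for $k < m(G,1)$. The bound $m(G,l)$ in~(iii) is optimal:

\begin{theorem}\label{sharp}
Suppose that $G$ is not a torus, and let $1 \le k < m(G,l)$. Then there
are a smooth $G$-variety $X$ and a $(T,k)$-maximal $U \subset X$ such
that $W(U)$ has no good quotient by $G$ onto an $A_l$-variety. In
characteristic zero, $X$ can be chosen smooth and complete.
\end{theorem}

\begin{proposition}\label{values}
For every $G$, we have $l + \min(l,r) \le m(G,l) \le l+r$. For
irreducible root systems, the values are the following:
$$
\begin{array}{l|l}
\text{type} & m(G,l) \\ \hline
\mathsf{A}_r & l + r \\
\mathsf{D}_r, \ r \text{ odd} & l + \min(l+2,r) \\
\mathsf{E}_6 & l + \min(2l,6) \\
\text{all others} & l + \min(l,r)
\end{array}
$$
Moreover, for every $G$, we have $m(G,1) \le 2$ if and only if $\WW$
contains $-{\rm id}_\Lambda$.
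\end{proposition}

In particular, the quotients of~\cite[Thm.~1.1]{Ha2} are varieties for
all $X$ and $U$ precisely when $\WW$ contains $-{\rm id}_\Lambda$. This
holds for $\SL_2$ and fails for $\SL_3$.

We give two applications. The first one shows that nothing is lost if
one divides by $N$ instead of $T$. For $l=1$ and proper actions on
smooth complex varieties, it is due to Hausen~\cite{Ha1}.

\begin{corollary}\label{normalizer}
A normal $G$-variety has a good quotient by $G$ onto an $A_l$-variety
if and only if it has a good quotient by $N$ onto an $A_l$-variety.
\end{corollary}

\begin{corollary}\label{allsets}
Let $X$ be a normal $G$-variety in characteristic zero. The open
subsets of $X$ with a good quotient by $G$ are precisely the
$G$-saturated open subsets of the sets $W(U)$, where $U \subset X$ is
$T$-maximal.
\end{corollary}

For complete $\QQ$-factorial toric varieties, this
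is~\cite[Cor.~1.2]{Ha2}, and the general toric case is asked for
in~\cite[Problem~12.9]{BB}. A related description by means of
$N$-invariant sets is given in~\cite[Cor.~4.14]{Zh}.

The proof of Theorem~\ref{main}~(i) and~(ii) builds on Zhang's Borel
envelope, and for $k=1$ it adds little to the arguments of~\cite{Zh}.
The main new steps are Propositions~\ref{envelopeAk} and~\ref{key} on
invariant affine neighbourhoods, and the examples proving
Theorem~\ref{sharp}.

\section{Background on good quotients and limits}\label{sec2}

Varieties are irreducible and separated, and points are closed. Let a
reductive group $F$ act on a variety $V$. A {\em good quotient\/} is an
affine $F$-invariant morphism $p \colon V \to Y$ onto a separated
algebraic space such that $\OO_Y = (p_*\OO_V)^F$. It is categorical,
and one writes $Y = V \quot F$. It maps disjoint closed invariant sets
to disjoint closed sets, and each fibre contains exactly one closed
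orbit. An open set $V' \subset V$ is {\em $F$-saturated\/} if
$V' = p^{-1}(p(V'))$. In this case, $p(V')$ is open and equals
$V' \quot F$. An invariant open set is saturated if and only if it
contains the closed orbit of each fibre it meets.

We shall use Sumihiro's Theorem~\cite{Su}: a normal variety with a
torus action is covered by invariant affine open subsets.

\begin{remark}\label{basic}
\begin{enumerate}
\item Let $V \to Y$ be any affine $F$-invariant morphism to a separated
  algebraic space. Then the relative spectrum of the invariants is a
  good quotient of $V$. It is affine over $Y$, and thus it is an
  $A_k$-variety if $Y$ is one.
\item If two open subsets $U_1,U_2$ of a $T$-variety have good quotients
  onto $A_k$-varieties, then so has $U_1 \cap U_2$. Indeed, (i)~applies
  to the morphism $U_1 \cap U_2 \to U_1 \quot T \times U_2 \quot T$.
\item Let a torus act with finite stabilizers on a normal variety. Then
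  all orbits are closed, and the quotients of the invariant affine open
  subsets glue to an orbit prevariety. This is separated, and hence a
  good quotient, if the action is proper or if any two points have a
  common invariant affine neighbourhood.
\end{enumerate}
\end{remark}

\begin{lemma}\label{nbhd}
Let $p \colon V \to V \quot F$ be a good quotient, and let
$O_1, \ldots, O_l \subset V$ be closed orbits. The points $p(O_i)$ have
a common affine neighbourhood if and only if the $O_i$ lie in a common
$F$-invariant affine open subset $A \subset V$.
\end{lemma}

\proof
The condition is necessary, because $p$ is affine. Given $A$, the
closed invariant set $C := p^{-1}(p(V \setminus A))$ misses the $O_i$.
Choose $\varphi \in \OO(A)^F$ vanishing on $A \cap C$ and equal to one
on the $O_i$. Then $A_\varphi$ is the nonvanishing locus of an invariant
function on the saturated set $V \setminus C$. So it is saturated, and
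$p(A_\varphi)$ is open and affine.
\endproof

By Sumihiro's Theorem, it follows that good quotients of normal
varieties by tori are varieties.

For a one parameter subgroup $\lambda$, we write $\lim_\lambda x$ for
$\lim_{t \to 0} \lambda(t) \mal x$. The {\em Hilbert-Mumford Lemma\/}
says the following, see~\cite[Thm.~1.4]{Ke}: if a connected reductive
group acts on an affine variety, and the closure of the orbit of $x$
meets a closed invariant set $C$, then $\lim_\lambda x \in C$ holds for
some $\lambda$.

Let $\lambda$ be a one parameter subgroup of $T$. The $g \in G$ for which
$\pi_\lambda(g) := \lim_{t \to 0} \lambda(t) g \lambda(t)^{-1}$ exists
form a parabolic subgroup $P(\lambda)$, and $\pi_\lambda$ maps it onto
the centralizer $L(\lambda)$ of $\lambda$, which is connected. Whenever
$\lim_\lambda x$ exists, we have
\begin{equation}\label{limit}
\lim\nolimits_\lambda (g \mal x)
\; = \; \pi_\lambda(g) \mal \lim\nolimits_\lambda x
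\qquad \text{for all } g \in P(\lambda).
\end{equation}
If $B \supset T$ is a Borel subgroup of $G$, then so is
$\pi_\lambda^{-1}(B \cap L(\lambda))$, and the fixed points of $\lambda$
in $G/B$ are the points $cnB$ with $c \in L(\lambda)$ and $n \in N$.
If a closed subset $C$ of a $G$-variety is invariant under a parabolic
subgroup, then $G \mal C$ is closed.

Set $R := \KK[[t]]$. By the {\em Cartan decomposition\/}~\cite{IM},
every element of $G(\KK((t)))$ lies in a double coset
$G(R)\lambda(t)G(R)$, where $\lambda$ is a one parameter subgroup of
$T$, unique up to $\WW$. Finally, for a $T$-module $E$, we denote by
$E(\lambda)$ the subspace of all $x$ for which $\lim_\lambda x$ exists.

\begin{lemma}\label{closed}
Let $V$ be a normal $T$-variety with a good quotient, and let
$C \subset V$ be closed and invariant. Then the sets
$$ V(\lambda,C) \; := \;
\{x \in V; \; \lim\nolimits_\lambda x \text{ exists and lies in } C\} $$
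are closed in $V$, and only finitely many of them are distinct.
\end{lemma}

\proof
Covering $V$ by finitely many saturated affine open sets, we reduce to
the case that $V$ is closed in a $T$-module $E$. On $E(\lambda)$, the
map $\lim_\lambda$ is a linear projection. Both the subspace and the
projection depend only on the signs of $\lambda$ on the weights of $E$.
\endproof

We need two results from the literature. The first is the Reduction
Theorem~\cite[Cor.~5.2]{BBSw1}; it is also the case $U=X$
of~\cite[Thm.~1.2]{Zh}.

\begin{theorem}\label{reduction}
In characteristic zero, a normal $G$-variety with a good quotient by
$T$ has a good quotient by $G$.
\end{theorem}

The second is~\cite[Lemma~3.5]{Zh}, which holds in any characteristic.

\begin{theorem}\label{envelope}
Let $U$ be an open subset of a $G$-variety having a good quotient
by~$T$. Consider its Borel envelope
$U^\sharp := \bigcap_B B \mal U$, where $B$ runs through the Borel
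subgroups containing $T$. Then $U^\sharp$ is open, has a good quotient
by $T$, and contains $U$ as a $T$-saturated subset.
\end{theorem}

In positive characteristic, the following takes the place of
Theorem~\ref{reduction}.

\begin{proposition}\label{glue}
Let $V$ be a normal $G$-variety with a good quotient by $T$. If every
closed $G$-orbit has a $G$-invariant affine neighbourhood, then $V$ has
a good quotient by $G$ onto a variety.
\end{proposition}

\proof
Let $O$ be a closed orbit with invariant affine neighbourhood $A$, and
set $C := V \setminus A$. Each $V(\lambda,C)$ is $P(\lambda)$-invariant
by~(\ref{limit}). So, by Lemma~\ref{closed}, the union $C'$ of the sets
$G \mal V(\lambda,C)$ is closed. Clearly it misses $O$.

If the closure of an orbit $G \mal x$ meets $C$, then it contains a
closed orbit $O' \subset C$. An invariant affine neighbourhood of $O'$
contains $x$, and the Hilbert-Mumford Lemma gives $x \in C'$. Now take
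$\varphi \in \OO(A)^G$ vanishing on $A \cap C'$ but not on $O$. Then
$A_\varphi$ contains the closure in $V$ of each of its orbits.

Consequently, $V$ is covered by finitely many invariant affine open
sets with this last property. The intersection of two of them is
saturated in both. Thus their quotients glue to an affine morphism
$p \colon V \to Y$ onto a prevariety with $\OO_Y = (p_*\OO_V)^G$.

To see that $Y$ is separated, let $(y,y')$ lie in the closure of the
diagonal. The map $p \times p$ sends closed $(G \times G)$-invariant
sets to closed sets. So $(y,y')$ is the image of a point $(v,v')$ in
the closure of $\{(x, g \mal x); \; x \in V, \, g \in G\}$. Choose
$x \in V(R)$ and $g \in G(\KK((t)))$ with $g \mal x \in V(R)$ such that
$x$ and $g \mal x$ specialize to $v$ and $v'$. Write
$g = g_1 \lambda(t) g_2$ with $g_i \in G(R)$. The $R$-valued points
$g_2 \mal x$ and $g_1^{-1}g \mal x$ have generically the same image in
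$V \quot T$. As $V \quot T$ is separated, the $T$-orbit closures of
$g_2(0) \mal v$ and $g_1(0)^{-1} \mal v'$ meet. This implies $y=y'$.
\endproof

\section{Invariant affine neighbourhoods}\label{sec3}

In this section, we show that the absence of a common invariant affine
neighbourhood is detected by a tuple of one parameter subgroups. We
begin with a version of the Hilbert-Mumford Lemma for several points.
A function $h$ is called {\em $F$-homogeneous\/} if
$h(g \mal x) = \chi(g)h(x)$ holds with a character $\chi$ of $F$.

\begin{lemma}\label{alternative}
Let a connected reductive group $F$ act on an affine variety $\ol{X}$.
Let $Z \subset \ol{X}$ be closed and invariant, and let
$y_1, \ldots, y_l \in \ol{X}$. Then exactly one of the following holds:
\begin{enumerate}
\item Some $F$-homogeneous $h \in \OO(\ol{X})$ vanishes on $Z$ but at
  none of the $y_i$.
\item There are one parameter subgroups $\lambda_1, \ldots, \lambda_l$
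  of $F$ with $\sum_i \langle \chi, \lambda_i \rangle = 0$ for all
  characters $\chi$ of $F$, such that all limits $\lim_{\lambda_i} y_i$
  exist and at least one of them lies in $Z$.
\end{enumerate}
\end{lemma}

\proof
Suppose that both hold, and let $\chi$ be the weight of $h$. Existence
of the limits gives $\langle \chi, \lambda_i \rangle \ge 0$ for all $i$.
So these numbers vanish, and $h$ is nonzero at all the limits, a
contradiction.

Let $\Gamma \subset F^l$ be the kernel of the product map
$F^l \to F/[F,F]$. It is an extension of a torus by $[F,F]^l$, hence
connected and reductive. Let $Z' \subset \ol{X}^l$ consist of the tuples
having an entry in $Z$, and set $y := (y_1, \ldots, y_l)$. If the
closure of $\Gamma \mal y$ meets $Z'$, then the Hilbert-Mumford Lemma
gives~(ii).

Otherwise, some $\Gamma$-invariant function vanishes on $Z'$ but not at
$y$. If $I$ is the ideal of $Z$, then the ideal of $Z'$ is
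$I^{\otimes l}$. Writing $I_\chi \subset I$ for the space of homogeneous
elements of weight $\chi$, we have
$$ (I^{\otimes l})^\Gamma \; = \; \bigoplus_\chi I_\chi^{\otimes l}. $$
Hence there is a $\chi$ such that no $y_i$ is a common zero of $I_\chi$.
A general $h \in I_\chi$ satisfies~(i).
\endproof

To apply this, we pass to a cone over an open part of $X$. The
construction is a variant of those in~\cite[Sec.~3]{Ha2} and~\cite{Ha3}.

\begin{lemma}\label{cone}
Let $A_1, \ldots, A_s$ be nonempty $T$-invariant affine open subsets of
a normal $G$-variety $X$. Set $X_0 := \bigcap_j G \mal A_j$ and
$H := (\KK^*)^s$. Then there are an affine $(G \times H)$-variety
$\ol{X}$, invariant open subsets $\rq{X} \subset X' \subset \ol{X}$, a
$G$-equivariant and $H$-invariant morphism $q \colon X' \to X$, and
$(T \times H)$-homogeneous $f_1, \ldots, f_s \in \OO(\ol{X})$ such that
\begin{enumerate}
\item $q$ restricts to an $H$-principal bundle $\rq{X} \to X_0$,
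\item $\ol{X}_{f_j} \subset q^{-1}(A_j)$ and
  $\rq{X}_{f_j} = \rq{X} \cap q^{-1}(A_j)$ hold for all $j$.
\end{enumerate}
\end{lemma}

\proof
The complement of $A_j$ in $G \mal A_j$ is the support of an effective
$T$-invariant Weil divisor $D_j$, and it contains no $G$-orbit. Replacing
$D_j$ with a multiple, we may thus assume that it is
Cartier~\cite[Lemma~1.4]{Br} and that $\OO(D_j)$ is
$G$-linearized~\cite[Prop.~2.4]{KKLV}. The canonical section $f_j$ has a
$T$-invariant divisor, so it is $T$-homogeneous by Rosenlicht's Lemma on
units. After passing to a further multiple, we find a finite dimensional
$G$-module $M_j$ of sections of $\OO(D_j)$ containing $f_j$ such that
the $h/f_j$, $h \in M_j$, generate $\OO(A_j)$.

Let $E_j$ be the dual module of $M_j$. We obtain an equivariant locally
closed embedding $\imath_j \colon G \mal A_j \to \PP(E_j)$. The inverse
image of the chart $f_j \ne 0$ is $A_j$, and $\imath_j(A_j)$ is closed
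in this chart.

Let $\rq{X} \subset E_1 \oplus \ldots \oplus E_s$ be the set of tuples
of nonzero vectors representing $\imath_1(x), \ldots, \imath_s(x)$ for
some $x \in X_0$, and let $\ol{X}$ be its closure. The torus $H$ scales
the summands, and $\rq{X} \to X_0$ is a principal bundle. Regard $f_j$
as a linear form. For $z \in \ol{X}_{f_j}$, the $j$-th component of $z$
represents a point of $\imath_j(A_j)$. So the bundle projection extends
to a morphism $\ol{X}_{f_j} \to A_j$. Since $X$ is separated, these
extensions and their translates glue to the desired morphism on
$X' := \bigcup_j G \mal \ol{X}_{f_j}$.
\endproof

\begin{lemma}\label{detect}
In the setting of Lemma~\ref{cone}, the following statements hold.
\begin{enumerate}
\item Let $F$ be $T$ or $G$, and let $V \subset X_0$ be open and
  $F$-invariant. Suppose that $x_1, \ldots, x_l \in V$ lie in no common
  $F$-invariant affine open subset of $V$, and choose lifts
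  $y_i \in \rq{X}$. Then there are one parameter subgroups $\lambda_i$
  of $F \times H$ with $\sum_i \langle \chi, \lambda_i \rangle = 0$ for
  all characters $\chi$ of $F \times H$, such that all
  $z_i := \lim_{\lambda_i} y_i$ exist in $\ol{X}$ and some $z_i$ lies
  outside $q^{-1}(V)$.
\item Let $y_1, \ldots, y_n \in \rq{X}$ be mapped to a common $A_j$.
  Let $\nu_1, \ldots, \nu_n$ be one parameter subgroups of $T \times H$
  with $\sum c_a \nu_a = 0$ for some $c_a > 0$. If all
  $\lim_{\nu_a} y_a$ exist in $\ol{X}$, then they lie in $q^{-1}(A_j)$.
\end{enumerate}
\end{lemma}

\proof
For~(i), note that an $H$-homogeneous $h \in \OO(\ol{X})$ defines a
section of a line bundle on $X_0$. Let $X_h \subset X_0$ be its
nonvanishing locus. Call $h$ {\em admissible\/} if $X_h$ is affine,
possibly empty, and contained in $V$. The admissible functions generate
an $(F \times H)$-invariant ideal $J$. Let $Z \subset \ol{X}$ be its
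zero set.

Every $H$-homogeneous $h \in J$ is admissible. Indeed, homogeneous
multiples of admissible functions are admissible, so we can write
$h = \sum h_a$ with admissible $h_a$ of the same weight as $h$. The
functions $h_a/h \in \OO(X_h)$ add up to one, and their nonvanishing
loci $X_{hh_a}$ are affine subsets of $V$. Hence $X_h$ is an affine
subset of $V$.

Next we check that $Z$ misses $q^{-1}(V)$. Given $z \in q^{-1}(V)$,
some translate $f = g \mal f_j$ is nonzero at $z$, by the definition of
$X'$. Set $A := g \mal A_j$, and choose $\varphi \in \OO(A)$ vanishing
on $A \setminus V$ but not at $q(z)$. For large $n$, the function
$f^n (\varphi \circ q)$ on $\ol{X}_f$ extends by zero to a regular
function $h$ on $\ol{X}$. We have $X_h = A_\varphi$ and $h(z) \ne 0$.
Thus $z \not\in Z$.

If an $(F \times H)$-homogeneous $h$ vanishes on $Z$, then a power of
$h$ lies in $J$, and $X_h$ is an $F$-invariant affine open subset of
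$V$. So our assumption excludes case~(i) of Lemma~\ref{alternative},
and case~(ii) is the assertion.

For~(ii), let $\chi$ be the weight of $f_j$. Since $f_j(y_a) \ne 0$,
all $\langle \chi, \nu_a \rangle$ are nonnegative, and the relation
forces them to vanish. So the limits lie in $\ol{X}_{f_j}$.
\endproof

The first consequence is that the Borel envelope preserves the
$A_k$-property.

\begin{proposition}\label{envelopeAk}
Let $X$ be a normal $G$-variety, and let $U \subset X$ be open with a
good quotient by $T$. If $U \quot T$ is an $A_k$-variety, then so is
$U^\sharp \quot T$.
\end{proposition}

\proof
We may assume that $k$ is finite. Let $x_1, \ldots, x_k \in U^\sharp$
have closed $T$-orbits in $U^\sharp$. By Lemma~\ref{nbhd}, it suffices
to find a common $T$-invariant affine neighbourhood in $U^\sharp$.
Assume that there is none.

As $U^k$ is noetherian, there are finitely many $T$-invariant affine
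open subsets of $U$ such that any $k$ points of $U$ lie in one of them.
Let $A_1, \ldots, A_s$ be those among them which meet every orbit
$G \mal x_i$. Each of these orbits meets $U$, so $s \ge 1$. In the
notation of Lemma~\ref{cone}, the $x_i$ lie in $V := U^\sharp \cap X_0$.
Take $y_i$, $\lambda_i$ and $z_i$ as in Lemma~\ref{detect}~(i) for
$F=T$. Then $\lambda_1 + \ldots + \lambda_k = 0$. Let $L_i$ and $\pi_i$
be the centralizer and the projection belonging to the $T$-component
of~$\lambda_i$.

Let $B \supset T$ be any Borel subgroup. Since $x_i \in U^\sharp$, we
find $b_i \in \pi_i^{-1}(B \cap L_i)$ with $b_i \mal x_i \in U$. These
$k$ points lie in a common $A_j$. By~(\ref{limit}) and
Lemma~\ref{detect}~(ii), we have
$$ \pi_i(b_i) \mal z_i
\; = \; \lim\nolimits_{\lambda_i} (b_i \mal y_i)
\; \in \; q^{-1}(A_j). $$
Consequently, $z_i \in X'$ and $q(z_i) \in B \mal U$. As $B$ was
arbitrary, $q(z_i)$ lies in $U^\sharp$. It also lies in the closure of
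$T \mal x_i$, and hence in $T \mal x_i \subset V$. So all $z_i$ belong
to $q^{-1}(V)$, a contradiction.
\endproof

The second consequence produces $G$-invariant affine neighbourhoods from
$T$-invariant ones. For $w \in \WW$, fix a representative $n_w \in N$.

\begin{proposition}\label{key}
Let $O_1, \ldots, O_l$ be closed orbits, not necessarily distinct, of a
normal $G$-variety $X$. Suppose that for any $x_i \in O_i$ and any
element of $\Lambda^l$ there is a tuple $S$ balancing this element such
that the points
$$ n_w \mal x_i, \qquad 1 \le i \le l, \quad w \in S_i, $$
lie in a common $T$-invariant affine open subset of $X$. Then the $O_i$
lie in a common $G$-invariant affine open subset of $X$.
\end{proposition}

\proof
For a tuple $S$ and a $T$-invariant affine open $A \subset X$, the
condition that $A$ contains all $n_w \mal x_i$, $w \in S_i$, defines an
open subset of the noetherian space $O_1 \times \ldots \times O_l$. As
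there are only finitely many $S$, finitely many sets $A_1, \ldots, A_s$
suffice for the hypothesis. Since the $S_i$ are nonempty, we may assume
that every $A_j$ meets every $O_i$. In the notation of Lemma~\ref{cone},
this means $O_i \subset X_0$.

Assume that the assertion fails. Choose $x_i \in O_i$, and take $y_i$,
$\lambda_i$ and $z_i$ as in Lemma~\ref{detect}~(i) for $F=G$ and
$V=X_0$. Translating each $y_i$ by an element of $G$ and conjugating
$\lambda_i$ accordingly, we achieve that all $\lambda_i$ are one
parameter subgroups of $T \times H$.

Over $\QQ$, write $\lambda_i = \lambda_i' + \lambda_i''$, where
$\lambda_i' \in \Lambda$ and $\lambda_i''$ is $\WW$-invariant. The
characters of $G \times H$ vanish on $\Lambda$ and separate the
$\WW$-invariant vectors. Therefore $\sum \lambda_i'' = 0$. Choose $S$
balancing $(\lambda_1', \ldots, \lambda_l')$ such that the points
$n_w \mal x_i$, $w \in S_i$, lie in a common $A_j$. Then there are
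$a_{iw} \ge 0$ with
$$ \sum_{w \in S_i} a_{iw} \; = \; 1 \quad \text{for all } i,
\qquad\qquad
\sum_{i=1}^l \sum_{w \in S_i} a_{iw} \, w\lambda_i \; = \; 0. $$

The limit of $n_w \mal y_i$ under $w\lambda_i$ is $n_w \mal z_i$. We
apply Lemma~\ref{detect}~(ii) to the pairs $(i,w)$ with $a_{iw} > 0$.
Every $i$ occurs in such a pair, and $X'$ is $G$-invariant. So all $z_i$
lie in $X'$. As $O_i$ is closed, we get $q(z_i) \in O_i \subset X_0$ for
all $i$, a contradiction.
\endproof

\section{Balancing Weyl group orbits}\label{sec4}

Here we compute the numbers $m(G,l)$. Fix a $\WW$-invariant scalar
product on $\Lambda$. The {\em excess\/} of a tuple $S$ is
$\sum (|S_i|-1)$. It bounds the dimension of the polytope
$\sum \conv(S_i\lambda_i)$. Set $e(l) := m(G,l)-l$ and $e(0) := 0$.

\begin{lemma}\label{recursion}
For all $l \ge 1$, we have $\min(r, e(l-1)+1) \le e(l) \le r$.
\end{lemma}

\proof
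The upper bound is the argument of the Shapley-Folkman Lemma. The $l+r$
linear equations $\sum_w a_{iw} = 1$ and
$\sum_{i,w} a_{iw} \, w\lambda_i = 0$ have the nonnegative solution
$a_{iw} = 1/|\WW|$. By Carath\'eodory's Theorem, they have a nonnegative
solution with at most $l+r$ nonzero entries.

For the lower bound, take $(\lambda_1, \ldots, \lambda_{l-1})$ which is
balanced by no tuple of excess less than $e(l-1)$. Consider the finitely
many polytopes $\sum_{i<l} \conv(S_i\lambda_i)$. Choose $\lambda_l$ so
small that $-\conv(\WW\lambda_l)$ misses those not containing $0$, and
so general that $-\WW\lambda_l$ misses those of dimension less than $r$.

If $S$ balances $(\lambda_1, \ldots, \lambda_l)$, then the polytope of
$(S_1, \ldots, S_{l-1})$ contains $0$. Thus this shorter tuple has
excess at least $e(l-1)$. If $|S_l| \ge 2$, the excess of $S$ is at
least $e(l-1)+1$. If $|S_l| = 1$, the polytope has dimension $r$, and
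the excess is at least~$r$.
\endproof

\begin{lemma}\label{E6}
In type $\mathsf{E}_6$, we have $e(l) \ge 2l$ for $l \le 3$.
\end{lemma}

\proof
We use two facts from~\cite[Sec.~1.12]{Hu}: the pointwise stabilizer in
$\WW$ of a subspace is generated by reflections, and an involution of
$\WW$ is a product of reflections in mutually orthogonal roots. Since
$\mathsf{E}_6$ contains at most four mutually orthogonal roots, the
second fact implies
\begin{equation}\label{rank}
{\rm rank}(1+\sigma) \; \ge \; 2 \qquad \text{for all } \sigma \in \WW.
\end{equation}
Indeed, a counterexample would be an involution acting as $-1$ on a
hyperplane.

Fix $S$ of excess $e < 2l$. It suffices to show that the real tuples
balanced by $S$ form a semialgebraic set of dimension less than $6l$.
Let $\Delta$ be the product of the standard simplices in the spaces
$\RR^{S_i}$; it has dimension $e$. For $a \in \Delta$, consider the
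endomorphisms $M_i(a) := \sum_{w \in S_i} a_{iw}w$ of $\Lambda_\RR$. Let
$\Delta_\rho \subset \Delta$ be the set where the sum of their images has
dimension $\rho$. For $a \in \Delta_\rho$, the equation
$\sum M_i(a)\lambda_i = 0$ defines a subspace of codimension $\rho$. So
we have to exclude that $\dim \Delta_\rho \ge \rho$ holds for a nonempty
$\Delta_\rho$.

Assume that it does. Then $\rho \le e \le 5$, so all $M_i(a)$ are
singular on $\Delta_\rho$. They are invertible at the vertices. Hence
$|S_i| \ge 2$, and the projection of $\Delta_\rho$ to the $i$-th simplex
has dimension at most $|S_i|-2$. Since $e<2l$, some $S_i$ has exactly two
elements $w,w'$. The only convex combination of these isometries that
can be singular is $(w+w')/2$. Using~(\ref{rank}), we obtain
$$ 2 \; \le \; \rho \; \le \; \dim \Delta_\rho
\; \le \; \sum (|S_j|-2) \; = \; e-l \; \le \; 2. $$

Thus equality holds throughout. The image $P$ of $w+w'$ is a plane, and
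it contains the images of all $M_j(a)$, $a \in \Delta_\rho$. Take $j$
with $|S_j| \ge 3$, and let $\pi$ be the orthogonal projection onto
$P^\perp$. The linear map $a \mapsto \pi M_j(a)$ on $\RR^{S_j}$ vanishes
on a subset of the simplex of dimension $|S_j|-2$, so it has rank at
most one. Therefore the maps $\pi v$, $v \in S_j$, agree up to sign, and
two of them coincide. This yields a nontrivial element of $\WW$ fixing
$P^\perp$ pointwise. Hence some reflection $s \in \WW$ fixes $P^\perp$
pointwise.

Now $\sigma := w'w^{-1}$ and $\sigma s$ both act as $-1$ on $P^\perp$.
One of them has determinant $-1$ on $P$, and thus has the eigenvalue
$-1$ on $P$. This contradicts~(\ref{rank}).
\endproof

\proof[Proof of Proposition~\ref{values}]
Lemma~\ref{recursion} gives $\min(l,r) \le e(l) \le r$. If
$-1 \in \WW$, then the sets $S_i = \{1,-1\}$ balance every tuple, and so
$e(l) = \min(l,r)$. This covers the last line of the table. Conversely,
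$m(G,1) \le 2$ means that $\Lambda$ is the union of the kernels of the
maps $1+w$. Then one of these kernels is $\Lambda$, and $-1 \in \WW$.

In type $\mathsf{A}_r$, take $\lambda_1 = (r,-1,\ldots,-1)$ and
$\lambda_i = 0$ for $i>1$. The orbit of $\lambda_1$ is the vertex set of
an $r$-simplex with barycentre $0$. This gives $e(l) = r$.

In type $\mathsf{E}_6$, a Coxeter element $w$ of a subsystem
$3\mathsf{A}_2$ satisfies $1+w+w^2=0$. Hence $e(l) \le 2l$, and
Lemmas~\ref{recursion} and~\ref{E6} give $e(l) = \min(2l,6)$.

Finally, consider $\mathsf{D}_r$ with $r$ odd, in the usual coordinates.
The orbit of $(1,\ldots,1)$ consists of sign vectors, no two of which
are opposite. A nontrivial relation $av_1+bv_2+cv_3=0$ among sign vectors
with $a \ge b \ge c \ge 0$ forces $v_2=-v_1$. Hence $e(1) \ge 3$, and
Lemma~\ref{recursion} gives $e(l) \ge \min(l+2,r)$.

For the reverse inequality, let $c_i$ be the last coordinate of
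$\lambda_i$, where we may assume that $|c_1|$ is maximal. Consider
$w := \diag(-1,\ldots,-1,1)$ and $s := \diag(1,\ldots,1,-1,-1)$ in $\WW$.
Applied to $\lambda_i$, the pairs $\{1,w\}$ and $\{s,sw\}$ give segments
with midpoints $(0,\ldots,0,c_i)$ and $(0,\ldots,0,-c_i)$. Choose signs
successively such that $|\sum_{i \ge 2} \pm c_i| \le |c_1|$, and let
$S_2, \ldots, S_l$ be the corresponding pairs. Together with
$S_1 := \{1,w,s,sw\}$, they form a balancing tuple of excess $l+2$.
\endproof

\section{Proof of the results}\label{sec5}

\proof[Proof of Theorem~\ref{main}]
By Theorem~\ref{envelope} and Proposition~\ref{envelopeAk}, maximality
of $U$ implies $U = U^\sharp$. From here, we obtain~(i) by the arguments
of~\cite[Prop.~4.1 and~4.3]{Zh}, applied with the set
$$ U_0 \; := \; \bigcap_{w \in \WW} n_w \mal U. $$
By Remark~\ref{basic}~(ii), it has a good quotient by $T$ onto an
$A_k$-variety.

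The complement of $U = U^\sharp$ is the union of the finitely many closed
$B$-invariant sets $C_B := X \setminus B \mal U$. So the complement of
$W(U)$ is the union of the closed sets $G \mal C_B$, and $W(U)$ is open.

By the Hilbert-Mumford Lemma, saturatedness follows once we show that
$x \in W(U)$ and $z := \lim_\lambda x \in U_0$ imply $z \in W(U)$, for
any one parameter subgroup $\lambda$ of $T$. The set of all
$c \in L(\lambda)$ with $c \mal z \in U_0$ is open and nonempty. It is
also closed: it is given by the condition
$c \mal x \in U_0(\lambda,U_0)$, and Lemma~\ref{closed} applies. Hence
$L(\lambda) \mal z \subset U_0$.

Assume $z \in G \mal C_B$ for some $B$. Then the points $gB$ with
$g^{-1} \mal z \in C_B$ form a nonempty closed $\lambda$-invariant
subset of $G/B$. It contains a fixed point $cnB$, where
$c \in L(\lambda)$ and $n \in N$. Thus
$c^{-1} \mal z \not\in n \mal U$, which contradicts
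$L(\lambda) \mal z \subset U_0$. This proves~(i).

By~(i), the set $W(U)$ has a good quotient by $T$. The quotient space is
open in $U_0 \quot T$ and hence an $A_k$-variety.
Theorem~\ref{reduction} now gives~(ii).

Moreover, any $k$ points of $W(U)$ lie in a $T$-invariant affine open
subset of $W(U)$. For $k \ge m(G,l)$, Proposition~\ref{key} therefore
applies to any $l$ closed orbits of the $G$-variety $W(U)$ and provides
a common invariant affine neighbourhood. By Proposition~\ref{glue},
there is a good quotient $W(U) \to W(U) \quot G$, and by
Lemma~\ref{nbhd}, the quotient space is an $A_l$-variety. For
$k=\infty$, this holds for all $l$, and so the normal variety
$W(U) \quot G$ is quasiprojective by~\cite[Cor.~2]{Be}.
\endproof

\begin{remark}\label{notsat}
Let $\SL_2$ act diagonally on $X := (\PP^1)^3$, and let $T$ be the
diagonal torus. Let $U$ consist of the triples having at most one entry
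$0$ and at most two entries $\infty$. This is the set of $T$-semistable
points for a suitable $T$-linearization of $\OO(1,1,1)$. So $U \quot T$
is projective, and $U$ is $(T,k)$-maximal for all $k$. The set $W(U)$
consists of the triples with distinct entries. The $T$-orbit closure of
$(0,1,\infty) \in W(U)$ contains the point $(0,\infty,\infty)$ of
$U \setminus W(U)$. Hence $W(U)$ is not $T$-saturated in $U$.
\end{remark}

\proof[Proof of Corollary~\ref{normalizer}]
The passage from $G$ to $N$ is Remark~\ref{basic}~(i). Conversely, let
$X \quot N$ be an $A_l$-variety. By the same remark, $X$ has a good
quotient by $T$. Any $l$ points of $X$ lie in an $N$-invariant affine
open set, and $(\WW, \ldots, \WW)$ balances every element of
$\Lambda^l$. So Propositions~\ref{key} and~\ref{glue} and
Lemma~\ref{nbhd} give the assertion.
\endproof

\proof[Proof of Corollary~\ref{allsets}]
By Theorem~\ref{main}, the sets in question have good quotients by $G$.
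For the converse, recall from Remark~\ref{basic}~(i) that a set with a
good quotient by $G$ has one by $T$. So it suffices to prove the
following statement for $k=1$; we shall need it below for all $k$.
\begin{itemize}
\item[$(*)$] If $V \subset X$ is open and $G$-invariant and has a good
quotient by $T$ onto an $A_k$-variety, then $V$ is $G$-saturated in
$W(U)$ for some $(T,k)$-maximal $U \subset X$.
\end{itemize}
As $X$ is noetherian, $V$ is $T$-saturated in some $(T,k)$-maximal $U$,
and then $V \subset W(U)$. We now argue as in~\cite[Cor.~1.2]{Ha2}. The
fibre of $W(U) \to W(U) \quot G$ through a given $x \in V$ is affine.
Hence there are $g \in G$ and a one parameter subgroup $\lambda$ of $T$
such that $\lim_\lambda (g \mal x)$ lies in the closed orbit of this
fibre. The limit belongs to $V$, because $V$ is $T$-saturated in $U$. So
$V$ contains the closed orbit, and thus the whole fibre.
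\endproof

\proof[Proof of Theorem~\ref{sharp}]
Set $m := m(G,l)$. We construct a smooth $G$-variety $V$ with a good
quotient by $T$ onto an $A_{m-1}$-variety, such that certain $l$ points
of $V$ have no common $G$-invariant affine neighbourhood. Then
$X := U := V$ proves the first assertion. In characteristic zero,
equivariant completion~\cite{Su} and equivariant resolution embed $V$ as
an invariant open subset into a smooth complete $G$-variety $X$. For
$U \subset X$ as in~$(*)$, the space $W(U) \quot G$ contains $V \quot G$
as an open subspace, and hence it is not an $A_l$-variety.

\smallskip
{\em The case $m \ge 3$.}
Choose $(\lambda_1, \ldots, \lambda_l) \in \Lambda^l$ which is balanced
by no $S$ with $\sum |S_i| < m$. After a common rescaling, the
$\lambda_i$ are one parameter subgroups of $T$, and $\lambda_1$ is
primitive if $l=1$. Let $\eta_1, \ldots, \eta_{l-1}$ be the standard one
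parameter subgroups of $H := (\KK^*)^{l-1}$, and set
$$ \eta_l := -\eta_1 - \ldots - \eta_{l-1}, \qquad
\mu_i := (\lambda_i,\eta_i), \qquad
\rq{G} := G \times H, \qquad \rq{T} := T \times H. $$
Each $\mu_i$ is a primitive one parameter subgroup of $\rq{T}$. Let
$\Sigma$ be the union of the rays $\QQ_{\ge 0} \, w\mu_i$, where
$w \in \WW$ and $1 \le i \le l$. We claim:
\begin{equation}\label{norelation}
\nu_1, \ldots, \nu_{m-1} \in \Sigma, \quad \sum \nu_a = 0
\qquad \Longrightarrow \qquad
\nu_1 = \ldots = \nu_{m-1} = 0.
\end{equation}
Otherwise, write the nonzero $\nu_a$ as $c_a w_a \mu_{i(a)}$ with
$c_a>0$. The $H$-components show that the sum of the $c_a$ with $i(a)=i$
does not depend on $i$. So the sets $S_i := \{w_a; \; i(a)=i\}$ are
nonempty and balance $(\lambda_1, \ldots, \lambda_l)$, contrary to our
choice.

Let $X_i$ be the quotient of $\rq{G} \times \KK$ by the free
$\KK^*$-action $s \mal (g,a) = (g\mu_i(s)^{-1},sa)$. This is an affine
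$\rq{G}$-variety. The point $y_i := [1,1]$ has trivial stabilizer, and
$z_i := \lim_{\mu_i} y_i = [1,0]$ exists.

Suppose that $\lim_\nu (g \mal y_i)$ exists for some $g \in \rq{G}$ and
a one parameter subgroup $\nu$ of $\rq{T}$. Lifting the corresponding
$R$-valued point of $X_i$ to $\rq{G} \times \KK$, we get
$\nu(t)g = h\mu_i(a)$ with $h \in \rq{G}(R)$ and $0 \ne a \in R$.
Uniqueness in the Cartan decomposition then gives $\nu \in \Sigma$.

Embed the $X_i$ as closed invariant subsets into a common
$\rq{G}$-module $E$. There are only finitely many subspaces $E(\nu)$,
and each is invariant under a parabolic subgroup. Hence
$$ E \; \setminus \; \bigcup_{\nu \not\in \Sigma} \rq{G} \mal E(\nu) $$
is open and invariant, and we have just seen that it contains the $y_i$.
Let $\rq{V}$ be the set of its points having trivial scheme theoretic
stabilizer in $H$. This is again an invariant open set containing the
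$y_i$. Set $Z := E \setminus \rq{V}$.

If $\nu$ fixes a point of $\rq{V}$, then $\pm\nu \in \Sigma$, and $\nu=0$
by~(\ref{norelation}), as $m \ge 3$. Thus $\rq{T}$ acts on $\rq{V}$ with
finite stabilizers. In particular, $z_i \in Z$. Moreover, for the group
$\rq{T}$ and any $m-1$ points of $\rq{V}$, case~(ii) of
Lemma~\ref{alternative} is excluded by~(\ref{norelation}). So these
points lie in a $\rq{T}$-invariant affine set $E_h \subset \rq{V}$. By
Remark~\ref{basic}~(iii), we obtain good quotients
$$ \rq{V} \; \to \; V := \rq{V} \quot H
\; \to \; V \quot T = \rq{V} \quot \rq{T}. $$
Here $V$ is a smooth $G$-variety, and $V \quot T$ is an
$A_{m-1}$-variety.

Assume that the images of the $y_i$ lie in a $G$-invariant affine open
subset of $V$. Its inverse image is a $\rq{G}$-invariant affine open
subset of $E$. It is therefore of the form $E_h$ with a
$\rq{G}$-homogeneous $h$, and $h$ vanishes on $Z$. So case~(i) of
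Lemma~\ref{alternative} holds for $\rq{G}$ and the $y_i$. But the $\mu_i$
satisfy case~(ii), because $\lambda_i \in \Lambda$ and $\sum \eta_i = 0$.
This is a contradiction.

\smallskip
{\em The case $m=2$.}
Then $l=1$ by Proposition~\ref{values}. We begin with $\SL_2$, acting by
$g \mal (a,b,\xi) = (ga,gb,g\xi g^{-1})$ on the smooth affine quadric
$$ Q \; := \; \left\{ (a,b,\xi); \;\; a,b \in \KK^2, \;\;
\xi = \begin{pmatrix} c & u \\ v & 1-c \end{pmatrix}, \;\;
\det \xi = \det(a,b) \right\}. $$
The function $u$ is prime in $\OO(Q)$, and $Q_u$ is open in an affine
space. So $\OO(Q)$ is factorial. Let $V_0 \subset Q$ be the invariant open
set given by $(\xi a, \xi b) \ne (0,0)$, and let
$\lambda(t) := \diag(t,t^{-1})$.

The point $x := ((1,0),0,\diag(1,0))$ lies in $V_0$, and
$\lim_\lambda x$ lies in $Q \setminus V_0$. Every invariant affine open
subset of $Q$ is of the form $Q_h$ with an invariant function $h$. Hence
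$x$ has no invariant affine neighbourhood in $V_0$.

The action on $V_0$ is proper. By the valuative criterion and the Cartan
decomposition, we only have to exclude that $y$ and
$y' := \lambda(t)^n \mal y$ both lie in $V_0(R)$ for some $n>0$. In that
case, $a_2,b_2,v$ vanish at $y(0)$, and $a_1,b_1,u$ vanish at $y'(0)$.
The coordinate $c$ has the same value at both points, and the equation
of $Q$ gives $c(1-c)=0$. But $y(0) \in V_0$ requires $c \ne 0$, and
$y'(0) \in V_0$ requires $c \ne 1$.

Now take the homomorphism $\SL_2 \to G$ belonging to a root. Its kernel
lies in the centre of $\SL_2$, which acts freely on $V_0$. So
$V := G \times^{\SL_2} V_0$ is a smooth open subset of the affine variety
$(G \times Q) \quot \SL_2$, and $G \times V_0 \to V$ is a principal
bundle. The induced action of $G$ on $V$ is again proper. By
Remark~\ref{basic}~(iii), there is a good quotient $V \to V \quot T$
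onto a variety. A $G$-invariant affine neighbourhood of $[1,x]$ would
pull back to $G \times A$, with an invariant affine neighbourhood
$A \subset V_0$ of $x$. Hence there is none.
\endproof

\end{document}
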